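\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wa}{\mathbf a}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\low}{low}

\begin{document}
\raggedbottom
\title{Rigidity sequences for linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
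\keywords{rigid operator, rigidity sequence, hypercyclic operator, unitary operator, Riesz product}
\subjclass[2020]{Primary: 47A16 Secondary: 37B20, 43A46, 11J86}

\begin{abstract}
We study the sequences $(n_k)$ along which the powers of a bounded operator can converge strongly to the identity. For random sequences of regular growth we find the exact threshold on Hilbert space. If $\log n_k/(\log k)^2\to\infty$, then almost surely some hypercyclic operator is rigid along $(n_k)$. Otherwise, almost surely only the identity is. It follows that unitary operators, Hilbert space operators and Banach space operators have three different classes of rigidity sequences. We also construct an invertible hypercyclic operator $T$ on Hilbert space such that $T^{2^k}\to I$ and $T^{3^k}\to I$ strongly. This answers, for bounded operators, a question of Bergelson, del Junco, Lema\'nczyk and Rosenblatt which remains open for unitary ones.
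\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

An operator is rigid if all vectors return to themselves along one and the same sequence of times. Costakis, Manoussos and Parissis \cite{CMP} developed the theory of recurrent and rigid operators, and found that on Hilbert space it leads back to unitary operators again and again. A recurrent operator which is a contraction, hyponormal or $m$-isometric is unitary. A power bounded one is similar to a unitary operator. A recurrent unitary operator on a separable space is rigid. There are also rigid operators which are hypercyclic, \cite{EG}, so one cannot hope for similarity to a unitary operator in general. It still makes sense to ask whether the \emph{return times} are always those of a unitary operator. If $T\ne I$ acts on a Hilbert space and $T^{n_k}\to I$ strongly, is there a unitary operator $U\neq I$ with $U^{n_k}\to I$? If not, which sequences $(n_k)$ can occur?

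For unitary operators the problem is that of finding measures on the circle whose Fourier coefficients tend to $1$ along $(n_k)$. It was studied by Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BDLR} and by Eisner and Grivaux \cite{EG}. The results of \cite{EG} on general operators suggest that the underlying space plays no role. Operators with uncountably many unimodular eigenvalues have the same rigidity sequences on separable Banach spaces as on Hilbert space, and these sequences are described in terms of rotations of the circle. At the other extreme lie the \emph{nullpotent} sequences, those which tend to zero in some Hausdorff group topology on $\Z$; see \cite{Ruzsa,ZP}. Badea, Grivaux and Matheron \cite{BGM} used random sequences to show that nullpotence does not imply rigidity in the unitary sense.

We show that Hilbert space operators sit strictly between these two extremes, and we determine their position exactly for random sequences. Some definitions are needed in order to state the results.

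\subsection*{Notations} All spaces are complex and all operators are linear and bounded. We write $\T$ for the unit circle, $\widehat\mu$ for the Fourier transform of a measure $\mu$, and $\|\mu\|$ for its total variation. The symbol $\one[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise. We use the convention $0^0=1$.

\subsection*{Notions of rigidity} Throughout, $(n_k)_{k\geq1}$ is a sequence of positive integers tending to infinity. The order of its terms is irrelevant for the next definition, so we do not require it to be increasing.

\begin{definition}
An operator $T$ on a Banach space $X$ is \emph{rigid along $(n_k)$} if $T^{n_k}x\to x$ for all $x\in X$. It is \emph{hypercyclic} if it has a dense orbit, and \emph{weakly mixing} if $T\oplus T$ is hypercyclic.
\end{definition}

If $T$ is rigid along $(n_k)$, then $\sup_k\|T^{n_k}\|<\infty$ by the uniform boundedness principle. We refer to \cite{BM} for the basic facts on hypercyclic operators.

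\begin{definition}
Let $g:[0,\infty)\to[0,\infty)$ be increasing and convex, with $g(t)/t\to\infty$, and put $b_k=\lceil \exp g(\log k)\rceil$. A \emph{random sequence of size $(b_k)$} is a sequence of independent random integers $n_k$, where $n_k$ is uniformly distributed in $\{b_k+1,\dots,2b_k\}$.
\end{definition}

\subsection*{Main results} Our first theorem identifies $\exp((\log k)^2)$ as the critical rate of growth on Hilbert space.

\begin{theorem}\label{t.random}
A random sequence $(n_k)$ of size $(b_k)$ almost surely has the following properties.
\begin{itemize}
\item[(i)] If $\log b_k/(\log k)^2\to\infty$, there is an invertible weakly mixing operator $T$ on $\ell^2$ such that $T$ and $T^{-1}$ are rigid along $(n_k)$.
\item[(ii)] If $\log b_k/(\log k)^2\not\to\infty$, the identity is the only operator on a Hilbert space which is rigid along $(n_k)$. The same holds on every closed subspace of an $L^p$ space, $1<p<\infty$.
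\item[(iii)] In either case, some invertible weakly mixing operator on a separable Banach space is rigid along $(n_k)$.
\item[(iv)] If $\log b_k=o(k)$, the identity is the only unitary operator which is rigid along $(n_k)$.
\end{itemize}
\end{theorem}

The new statements are (i) and (ii). Parts (iii) and (iv) are close to the results of \cite{BGM} and are included for comparison. Taking $g(t)=t^3$ and $g(t)=t^2$ we obtain the following.

\begin{corollary}
There is a sequence along which a hypercyclic Hilbert space operator is rigid, but no unitary operator other than $I$. There is a sequence along which a hypercyclic Banach space operator is rigid, but no Hilbert space operator other than $I$.
\end{corollary}

Part (i) comes from a deterministic arithmetic condition. Let $h(k)$ be the length of the shortest relation which ties $n_k$ to $1$ and the earlier terms:
\[
h(k)=\min\Big\{\sum_{i=0}^k|x_i|:\ x_i\in\Z,\ x_k\ne0,\ x_0+x_1n_1+\dots+x_kn_k=0\Big\}.
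\]

\begin{theorem}\label{t.free}
If $h(k)/\log k\to\infty$, there is an invertible weakly mixing operator $T$ on $\ell^2$ such that $T$ and $T^{-1}$ are rigid along $(n_k)$. If only $h(k)\to\infty$, there is such an operator on a separable Banach space.
\end{theorem}

The first hypothesis cannot be weakened to $h(k)\geq C\log k$, however large the constant $C$; see Remark~\ref{r.sharp}.

Finally we consider an explicit sequence. It was asked in \cite{BDLR}, and again in \cite[Question 6.3]{BGM}, whether $2^k+3^k$ is a rigidity sequence for a weakly mixing measure preserving transformation. For weakly mixing operators on Hilbert space the answer is positive.

\begin{theorem}\label{t.23}
There is an invertible weakly mixing operator $T$ on $\ell^2$ such that $T^{\pm2^k}\to I$ and $T^{\pm3^k}\to I$ strongly. In particular, $T$ is rigid along $(2^k+3^k)$.
\end{theorem}

We do not settle the original question, which concerns unitary operators. Theorem~\ref{t.23} shows that a negative answer to it would need more than the geometry of Hilbert space and the boundedness of the powers $T^{\pm2^k}$ and $T^{\pm 3^k}$.

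The plan of the paper is the following. In Section~\ref{s.criterion} we construct rigid operators from scalar functions on $\Z$ which satisfy exponential bounds in certain tensor norms. Theorem~\ref{t.free} is proved in Section~\ref{s.free}, Theorem~\ref{t.random} in Section~\ref{s.random}, and Theorem~\ref{t.23} in Section~\ref{s.23}, which ends with two open questions.

\section{A general criterion for rigidity}\label{s.criterion}

All our operators will be translations on spaces of functions on $\Z$. In this section we describe the functions which generate suitable spaces.

\subsection{Words and their norms} Let $K\subset\Z$ be an infinite symmetric set containing $0$ and $\pm1$. Its elements are called \emph{letters}. A \emph{word} of length $d$ is an element $\wa=(a_1,\dots,a_d)$ of $K^d$, and its \emph{value} is $\pi(\wa)=a_1+\dots+a_d$. The sets $\Sigma_d=\pi(K^d)$ are symmetric and increase to $\Z$.

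Let $F:K^d\to\C$ be a symmetric function. For a finite set $K'\subset K$, consider the finite decompositions
\[
F(\wa)=\sum_i c_i\,f_i(a_1)\cdots f_i(a_d),\qquad \wa\in (K')^d,
\]
with $f_i:K'\to\C$ and $|f_i|\le1$. They exist by polarization. We define $\|F\|$ by taking the infimum of $\sum|c_i|$ over these decompositions, and then the supremum over $K'$. This is a symmetric form of the tensor algebra norm of Varopoulos \cite{Var}. We will use the following properties, which are immediate from the definition.
\begin{itemize}
\item[(N1)] We have $\|FG\|\le\|F\|\|G\|$, and the triangle inequality holds for sums and integrals.
\item[(N2)] If $\varphi:K\to\Z^r$ is any map and $\mu$ is a complex measure on $\T^r$, then $\wa\mapsto\widehat\mu(\varphi(a_1)+\dots+\varphi(a_d))$ has norm at most $\|\mu\|$.
\item[(N3)] For $Z\subset K$, the function $\one[\wa\text{ has no letter in }Z]$ has norm at most $1$.
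\end{itemize}
For $\Phi:\Z\to\C$ we write $\Phi_d$ for the function $\Phi\circ\pi$ on $K^d$. Setting one letter equal to $0$ shows that $\|\Phi_d\|\le\|\Phi_{d+1}\|$.

\subsection{From functions to operators} The idea of producing non-unitary representations from multilinear norms of $\Phi(a_1+\dots+a_d)$ comes from Pisier's work on similarity problems, \cite{Pisier}. The next proposition adds strong convergence and weak mixing.

\begin{proposition}\label{p.criterion}
Let $\Phi:\Z\to\C$ be a non-zero function with the following properties.
\begin{itemize}
\item[(a)] For every $d$, all but finitely many $a\in K$ satisfy $\Phi(n+a)=\Phi(n)$ for all $n\in\Sigma_d$.
\item[(b)] For arbitrarily large $M$ there is $m\in\Sigma_{4M}$ such that $\Phi(n\pm m)=0$ for all $n\in\Sigma_M$.
\item[(c)] There is $C$ such that $\|\Phi_d\|\le C^d$ for all $d\geq1$.
\end{itemize}
Then there is an invertible weakly mixing operator $T$ on $\ell^2$ such that $T^a\to I$ strongly as $|a|\to\infty$, $a\in K$. If \textup{(c)} is replaced by the assumption that $\Phi$ is bounded, there is such an operator on a separable Banach space.
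\end{proposition}

\begin{proof}
By (a), for each $d$ there is a finite set $K'\ni0$ such that $\Phi_d(\wa)$ does not change when the letters outside $K'$ are replaced by $0$. Decompose $\Phi_d$ on $(K')^d$, and extend each function $f$ in the decomposition by putting $f(a)=f(0)$ for $a\notin K'$. Doing this for all $d$, and enlarging $C\geq1$, we get a countable family of functions $f_i:K\to\C$ and coefficients $c_{d,i}$ with
\[
\Phi_d(\wa)=\sum_ic_{d,i}f_i(a_1)\cdots f_i(a_d)\quad(\wa\in K^d),\qquad\sum_i|c_{d,i}|\le C^d .
\]
Here $|f_i|\le1$, and $f_i(a)=f_i(0)$ for all but finitely many $a$. Put $\nu_i=\sum_{d\geq1}(2C)^{-d}|c_{d,i}|$. Then $\sum_i\nu_i\le1$, and we may assume that all $\nu_i$ are positive.

We say that $g\in\ell^2(\nu)$ \emph{represents} $\Psi:\Z\to\C$ \emph{in degree} $d$ if
\[
\Psi(\pi(\wa))=\sum_i\nu_i\,g(i)f_i(a_1)\cdots f_i(a_d),\qquad\wa\in K^d.
\]
For fixed $\wa$ the right hand side is a bounded linear functional of $g$. The function $g(i)=c_{d,i}/\nu_i$ represents $\Phi$ in degree $d$. Since $|c_{d,i}|/\nu_i\le(2C)^d$, its norm is at most $B^d$, where $B=\sqrt2\,C$.

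Let $\lambda=2B^5$. Consider the Hilbert space of sequences $(g_d)_{d\ge1}$ in $\ell^2(\nu)$ with $\sum_d\lambda^{-2d}\|g_d\|^2<\infty$. Let $\mathcal G$ be the set of those sequences for which there is a single function $\Psi$ that is represented by $g_d$ in degree $d$, for every $d$. This condition says that the functionals attached to any two words of equal value agree, so $\mathcal G$ is a closed subspace. The function $\Psi$ is determined by $(g_d)$, and each $\Psi(n)$ depends continuously on it. Hence the space $H$ of all functions $\Psi$ obtained in this way is a Hilbert space under the quotient norm. It contains $\Phi$.

Put $T\Psi(n)=\Psi(n+1)$, and write $f(a)$ for the function $i\mapsto f_i(a)$. If $(g_d)_d$ represents $\Psi$ and $a\in K$, then $(f(a)g_{d+1})_d$ represents $T^a\Psi$. Thus $\|T^a\|\le\lambda$ for $a\in K$; in particular $T$ is bounded and invertible on $H$. Moreover, $T^a\Psi-\Psi$ is represented by $((f(a)-f(0))g_{d+1})_d$. This tends to zero as $|a|\to\infty$, by dominated convergence.

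Now let $M$ and $m$ be as in (b). In degrees $d\le M$ the function $T^{\pm m}\Phi$ is represented by $0$. In degree $d>M$ it is represented by the representative of $\Phi$ in degree $d+4M$, multiplied by $4M$ functions $f(a)$. This has norm at most $B^{5d}$. Therefore
\[
\|T^{\pm m}\Phi\|^2\le\sum_{d>M}\lambda^{-2d}B^{10d}\le4^{-M}.
\]
So there are positive integers $m_j$ with $T^{\pm m_j}\Phi\to0$. Let $H_0$ be the closure of $V=\operatorname{span}\{T^n\Phi:n\in\Z\}$. It is non-zero, separable and invariant under $T^{\pm1}$. For $x,y\in V$ we have
\[
x+T^{-m_j}y\to x,\qquad T^{m_j}(x+T^{-m_j}y)\to y .
\]
Hence $T\oplus T$ is topologically transitive on $H_0\oplus H_0$, and $T|_{H_0}$ is weakly mixing by Birkhoff's theorem. In particular $H_0$ is infinite dimensional, so it is isometric to $\ell^2$.

For the last assertion use instead the norm $\|\Psi\|=\sup_d2^{-d}\sup_{\Sigma_d}|\Psi|$. Then $\|T^a\|\le2$ for $a\in K$. If $\Phi$ is bounded, (a) gives $T^a\Phi\to\Phi$ and (b) gives $T^{\pm m_j}\Phi\to0$. We conclude as before on the closure of $V$.
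\end{proof}

\subsection{Functions of counting variables} To verify (c) we will need V.~Markov's bound for the coefficients of a polynomial; see \cite[Chapter~2]{Rivlin}. It implies that if $P(s)=\sum_jP_js^j$ has degree at most $m$, then
\begin{equation}\label{e.markov}
|P_j|\le\frac{(m/\delta)^j}{j!}\max_{[-\delta,\delta]}|P|,\qquad\text{and so}\qquad\sum_j|P_j|\le e^{m/\delta}\max_{[-\delta,\delta]}|P| .
\end{equation}

\begin{lemma}\label{l.count}
Let $\ell_0,\dots,\ell_d$ be symmetric functions on $K^d$ with non-negative integer values and $\sum_j\ell_j\le d$. Suppose that $\|s_0^{\ell_0}\cdots s_d^{\ell_d}\|\le1$ for all $s$ in the cube $Q=[-\frac1{12},\frac1{12}]^{d+1}$. Then
\[
\|G(\ell_0,\dots,\ell_d)\|\le C_0^d
\]
for every function $G$ with $|G|\le1$, where $C_0=4e^{48}$.
\end{lemma}

\begin{proof}
Let $P=\sum_\alpha P_\alpha s^\alpha$ have total degree at most $d$ and satisfy $|P|\le1$ on $Q$. For $z\in\T^{d+1}$, the polynomial $R(\tau_1,\tau_2)=P(\tau_1\operatorname{Re}z+\tau_2\operatorname{Im}z)$ is bounded by $1$ on $[-\frac1{24},\frac1{24}]^2$. Applying \eqref{e.markov} in each variable gives $|P(z)|=|R(1,i)|\le e^{48d}$. Hence $|P_\alpha|\le e^{48d}$ for each of the $\binom{2d+1}{d}\le4^d$ multi-indices $\alpha$.

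Thus the functional $P\mapsto\sum_\alpha G(\alpha)P_\alpha$ has norm at most $C_0^d$ with respect to the supremum norm on $Q$. By the Hahn--Banach theorem there is a measure $\sigma$ on $Q$ with $\|\sigma\|\le C_0^d$ and $\int s^\alpha\,d\sigma=G(\alpha)$ for $|\alpha|\le d$. The lemma follows from (N1).
\end{proof}

\section{Sequences without short relations}\label{s.free}

We now prove Theorem~\ref{t.free}. The function $\Phi$ will count representations by elements of a set $W$. This set is modelled on the neighbourhoods of zero which are used to build a group topology from a nullpotent sequence, \cite{ZP}.

\begin{proof}[Proof of Theorem~\ref{t.free}]
Put $\omega(k)=\log(2k+1)$ under the first hypothesis and $\omega(k)=1$ under the second. In both cases $\omega(k)\geq1$ and $h(k)/\omega(k)\to\infty$. Put $n_0=1$. After discarding finitely many terms we may assume that $n_0,n_1,n_2,\dots$ are distinct. Let $K=\{0\}\cup\{\pm n_k:k\ge0\}$.

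For a finitely supported integer sequence $x=(x_i)_{i\ge0}$ write $\pi(x)=\sum_ix_in_i$. To a word $\wa\in K^d$ we attach the sequence $w=w(\wa)$, where $w_i$ is the number of letters equal to $n_i$ minus the number of letters equal to $-n_i$. Then $\pi(w)=\pi(\wa)$ and $\sum|w_i|\le d$.

Choose $k_0<k_1<\cdots$ such that
\begin{equation}\label{e.blocks}
h(k)\ge5j^2\omega(k)\qquad\text{for }k>k_{j-1},\ j\geq1 .
\end{equation}
Let $I_0=[0,k_0]$ and $I_j=(k_{j-1},k_j]$, and define
\[
W=\Big\{x:\sum_{i\in I_j}|x_i|\le j\text{ for all }j\ge0\Big\},\qquad\Phi(n)=\#\{x\in W:\pi(x)=n\},
\]
where $x$ is finitely supported. Then $\Phi(0)\geq1$, and $\sum_{i\le k_j}|x_i|\le j^2$ for $x\in W$.

Fix $d$. Suppose that $\wa\in K^d$ and $x\in W$ have the same value, and that $k$ is the largest index at which $x$ and $w=w(\wa)$ differ. If $k\in I_j$ with $j\geq1$, then $h(k)\le d+j^2$, so \eqref{e.blocks} gives
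\begin{equation}\label{e.kappa}
4j^2\omega(k)\le d .
\end{equation}
Let $\kappa$ be the largest $k>k_0$ which satisfies \eqref{e.kappa}, with $j$ determined by $k\in I_j$. If there is none, let $\kappa=k_0$. Then $\kappa\le k_d$, and $x$ agrees with $w$ at all indices above $\kappa$.

Let $W'$ be the set of elements of $W$ supported in $[0,\kappa]$. Put
\[
\ell_j(\wa)=\sum_{i\in I_j,\ i>\kappa}|w_i|\quad(1\le j\le d),\qquad\ell_0(\wa)=\sum_{i>k_d}|w_i| .
\]
The conditions defining $W$ hold automatically for $w$ on the intervals $I_j$ with $j>d$. Hence
\begin{equation}\label{e.formula}
\Phi_d(\wa)=\sum_{x\in W'}\one\Big[\sum_{i\le\kappa}w_in_i=\pi(x)\Big]\prod_{j=1}^d\one\Big[\ell_j(\wa)+\sum_{i\in I_j}|x_i|\le j\Big].
\end{equation}
In particular $\Phi$ is finite. We check the hypotheses of Proposition~\ref{p.criterion}.

The right hand side of \eqref{e.formula} does not change if a letter $\pm n_k$ with $k>k_d$ is replaced by $0$. Applied to words of length $d+1$, this gives (a).

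For (b), let $j\ge2$, $k\in I_j$, $M=j-1$ and $m=2jn_k\in\Sigma_{4M}$. Suppose that $\pi(x)=\pi(\wa)\pm m$ with $x\in W$ and $\wa\in K^M$. Let $e_k$ be the $k$-th unit vector. The sequence $x-w(\wa)\mp2je_k$ has value zero and a non-zero $k$-th coordinate. Its last non-zero coordinate therefore lies in some $I_{j'}$ with $j'\ge j$. The sum of the moduli of its coordinates is at most $(j')^2+3j<5(j')^2$, contradicting \eqref{e.blocks}.

In the same way, two distinct elements of $W$ with equal values would give a relation of length at most $2j^2$ which ends in $I_j$, for some $j\geq1$. So $\Phi\le1$, and the second assertion of the theorem is proved.

It remains to prove (c) when $\omega(k)=\log(2k+1)$. The first indicator in \eqref{e.formula} has norm at most $1$ by (N2). For $-1<s<1$ the sequence $(s^{|n|})_{n\in\Z}$ is the Fourier transform of a Poisson kernel. Applying (N2) to products of such kernels, we see that $\ell_0,\dots,\ell_d$ satisfy the hypothesis of Lemma~\ref{l.count}. So the product in \eqref{e.formula} has norm at most $C_0^d$. Finally, $W'=\{0\}$ if $\kappa=k_0$, while if $\kappa\in I_j$ with $j\geq1$, then $|W'|\le(2\kappa+1)^{j^2}\le e^d$ by \eqref{e.kappa}. We conclude that $\|\Phi_d\|\le(eC_0)^d$.
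\end{proof}

\section{Random sequences}\label{s.random}

In this section $(n_k)$ is a random sequence of size $(b_k)$, and we prove Theorem~\ref{t.random}. Recall that $b_k$ grows faster than any power of $k$.

\subsection{Existence of rigid operators} A counting argument excludes short relations.

\begin{proof}[Proof of Theorem~\ref{t.random}, \textup{(i)} and \textup{(iii)}]
Let $H_k=\lfloor\log b_k/(2\log(2k+3))\rfloor$. There are at most $(2k+3)^{H_k}\le b_k^{1/2}$ vectors $x\in\Z^{k+1}$ with $\sum|x_i|\le H_k$. Given $n_1,\dots,n_{k-1}$, each of them with $x_k\ne0$ is a relation for at most one value of $n_k$. So $h(k)\le H_k$ has probability at most $b_k^{-1/2}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e.h}
h(k)>\frac{\log b_k}{2\log(2k+3)}\qquad\text{for all large }k.
\end{equation}
Both statements now follow from Theorem~\ref{t.free}.
\end{proof}

\subsection{The unitary obstruction} The negative results use only one property of the random sequence, a standard estimate of Salem--Zygmund type.

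\begin{lemma}\label{l.sums}
Almost surely, for all large $l$ and every interval of indices $I$ with $\max I=l$,
\[
\sup_{z\in\T}\Big|\sum_{k\in I}(z^{n_k}-\E z^{n_k})\Big|\le7\sqrt{|I|\log b_l}.
\]
\end{lemma}

\begin{proof}
Fix $I$ and $z$. By Hoeffding's inequality, the real part of the sum exceeds $4\sqrt{|I|\log b_l}$ in modulus with probability at most $2b_l^{-8}$, and so does the imaginary part. The derivative of the sum is bounded by $4lb_l$ on $\T$. Thus its supremum exceeds its maximum over $13lb_l$ equally spaced points by at most $1$. There are $l$ choices of $I$, and $\sum_ll^2b_l^{-7}<\infty$, so the Borel--Cantelli lemma applies.
\end{proof}

From now on we fix a sequence which satisfies the conclusion of Lemma~\ref{l.sums}. Note that
\begin{equation}\label{e.mean}
(z-1)\,\E z^{n_k}=(z^{2b_k+1}-z^{b_k+1})/b_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.random}, \textup{(iv)}]
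If $\log b_l=o(l)$, then Lemma~\ref{l.sums} and \eqref{e.mean} show that $\frac1l\sum_{k\le l}z^{n_k}\to0$ for $z\in\T\setminus\{1\}$. Let $U$ be unitary. By the spectral theorem, $\frac1l\sum_{k\le l}U^{n_k}$ converges strongly to the projection onto $\ker(U-I)$. If $U$ is rigid along $(n_k)$, this projection is $I$.
\end{proof}

\subsection{The Hilbert space obstruction} No spectral theorem is available for a general operator. Instead we use the additive structure of the sequence to bound a long stretch of consecutive powers, and then transfer Lemma~\ref{l.sums} to the operator. The next proposition contains part (ii) of Theorem~\ref{t.random}, since a Hilbert space is an $L^2$ space.

\begin{proposition}\label{p.obstruction}
Suppose that $\log b_k/(\log k)^2\not\to\infty$. Let $T$ be an operator on a closed subspace $X$ of an $L^p$ space, $1<p<\infty$, with $\sup_k\|T^{n_k}\|<\infty$. If $x\in X$ and $T^{n_k}x\to x$, then $Tx=x$.
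\end{proposition}

\begin{proof}
Let $M\geq1$ be a bound for the norms $\|T^{n_k}\|$. By hypothesis there are a constant $C$ and arbitrarily large $t$ with $g(2t)\le Ct^2$. We let $t\to\infty$ through such values, and all estimates below are meant for large $t$. By convexity, the slope of $g$ on $[0,t]$ is at most $Ct$, and
\[
g(t)-g(t/2)\ge(g(t)-g(0))/2\ge t.
\]
Choose a multiple $N$ of $4$ with $e^{g(t)}/8\le N\le e^{g(t)}/4$. Then $\log N\le Ct^2$ and $(\log N)/t\to\infty$.

For $N/t^2\le Y\le N$ consider the interval of indices $I(Y)=\{k:Y\le b_k\le2Y\}$. We have $Y=e^{g(\tau)}$ for some $\tau\in[t/2,t]$. By the bound on the slope, $I(Y)$ contains all $k$ with $\tau\le\log k\le\tau+\log(3/2)/(Ct)$. Hence $|I(Y)|\ge e^{t/3}$. Define the polynomials
\[
A_Y(z)=\frac1{|I(Y)|}\sum_{k\in I(Y)}z^{n_k},\qquad B_Y(z)=\frac1{|I(Y)|}\sum_{k\in I(Y)}\E z^{n_k}.
\]
Their exponents lie in $(Y,4Y]$, and their coefficients are non-negative with sum $1$. By Lemma~\ref{l.sums} and \eqref{e.mean},
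\begin{equation}\label{e.AB}
|A_Y(z)-B_Y(z)|\le\eta:=e^{-t/7},\qquad|(z-1)B_Y(z)|\le2/Y\qquad(z\in\T).
\end{equation}
Let $q$ be a positive integer, independent of $t$, to be chosen later.

\smallskip\noindent\emph{Step 1: a bound for consecutive powers.}
Put $r=\lceil9Ct\rceil$ and $Y=N/(16r)$. Let $m=n_k$ for some $k\in I(Y/8)$, so that $Y/8<m\le Y/2$. If $\xi$ is an integer with $0<|\xi|\le m/2$ and $z=e^{2\pi i\xi/m}$, then $|z-1|\ge4|\xi|/m$. Thus \eqref{e.AB} gives $|A_Y(z)|\le\eta+1/(4|\xi|)$, and
\[
\sum_{z^m=1,\ z\ne1}|A_Y(z)|^r\le N(2\eta)^r+2\sum_{\xi\ge1}(2\xi)^{-r}<1 .
\]
By Fourier inversion on $\Z/m\Z$, every residue class modulo $m$ contains a sum of $r$ terms $n_k$ with $k\in I(Y)$. Such a sum is at most $4Yr=N/4$. Adding copies of $m$, we write every $n\ge N/4$ as a sum of terms of the sequence, each larger than $Y/8$. If $n\le5N$, the number of terms is at most $640r$. An integer in $(5N,5qN]$ can be brought into $(N,5N]$ by subtracting at most $5q$ terms $n_k$ with $k\in I(N)$. Consequently
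\begin{equation}\label{e.powers}
\|T^n\|\le M_1:=M^{640r+5q}\le e^{C't}\qquad\text{for }N/4\le n\le5qN .
\end{equation}
The constant $C'$ depends only on $C$ and $M$, and not on $q$.

\smallskip\noindent\emph{Step 2: transference.}
We use the method of \cite{CW} on the range of powers in \eqref{e.powers}. Write $A=A_N$, $B=B_N$ and $P=(A-B)^q=\sum_nP_nz^n$. The exponents of $P$ lie in $[N,4qN]$. Convolution with the coefficients of $A-B$ has norm at most $\eta$ on $\ell^2(\Z)$, and at most $2$ on $\ell^1(\Z)$ and $\ell^\infty(\Z)$. By interpolation its norm on $\ell^p(\Z)$ is at most $2\eta^\theta$, where $\theta>0$ depends only on $p$. By Fubini's theorem the same bound holds on $\ell^p(\Z;X)$.

Let $y\in X$ be a unit vector. Put $F(j)=T^jy$ for $N/2\le j\le4qN$, and $F(j)=0$ otherwise. For each of the $N/4$ integers $i\in(N/4,N/2]$ we have $P(T)y=T^i\sum_nP_nF(n-i)$. Therefore
\[
\frac N4\|P(T)y\|^p\le M_1^p\sum_{i\in\Z}\Big\|\sum_nP_nF(n-i)\Big\|^p\le M_1^p\,(2\eta^\theta)^{qp}\cdot4qNM_1^p .
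\]
So $\|P(T)\|\le16qM_1^2(2\eta^\theta)^q$. We now fix $q>14C'/\theta$. Then $\|P(T)\|\to0$ as $t\to\infty$.

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{e.mean} and \eqref{e.powers} we have $\|B(T)(T-I)\|\le2M_1/N$, while $A(T)$ and $B(T)$ have norm at most $M_1$. Since $A^q-P=B\sum_{j<q}A^j(A-B)^{q-1-j}$, we get
\[
\|A(T)^q(T-I)\|\le\|P(T)\|\,\|T-I\|+q(2M_1)^q/N\longrightarrow0 ,
\]
because $(\log N)/t\to\infty$. On the other hand $\|A(T)\|\le M$, and $A(T)x\to x$ because $\min I(N)\to\infty$. As $q$ is fixed, $A(T)^qx\to x$. Hence $(T-I)x=\lim(T-I)A(T)^qx=0$.
\end{proof}

\begin{remark}\label{r.sharp}
Take $g(t)=3Ct^2$. By \eqref{e.h}, almost surely $h(k)\ge C\log k$ for all large $k$. By Proposition~\ref{p.obstruction}, no Hilbert space operator other than $I$ is rigid along $(n_k)$. So the condition $h(k)/\log k\to\infty$ in Theorem~\ref{t.free} is sharp.
\end{remark}

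\begin{remark}
Suppose that the hypotheses of both (i) and (iv) in Theorem~\ref{t.random} hold, and let $T$ be the operator from (i). The Koopman operator of any $T$-invariant Borel probability measure is unitary, and it is rigid along $(n_k)$ by dominated convergence. It is therefore the identity, so the measure is carried by $\ker(T-I)$. In contrast, the rigid hypercyclic operators of \cite{EG} preserve Gaussian measures of full support.
\end{remark}

\section{The powers of \texorpdfstring{$2$ and $3$}{2 and 3}}\label{s.23}

In this section
\[
K=\{0\}\cup\{\pm2^e:e\ge0\}\cup\{\pm3^e:e\ge1\},
\]
and we speak of \emph{binary} and \emph{ternary} letters. Two difficulties arise in following Section~\ref{s.free}. First, there are short relations such as $2^e+2^e=2^{e+1}$. These are handled by using canonical digit expansions. Second, Baker's theory only shows that a relation of length $d$ between the two bases involves exponents at most $\exp(Cd\log d)$, so the crude count of $W'$ used before would be too large. We replace that count by an estimate based on Riesz products.

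\subsection{Configurations and clusters} Every integer has a unique expansion as a sum of numbers $\pm2^e$ with distinct, non-consecutive exponents; see \cite{Reit}. It also has a unique expansion as a sum of numbers $\pm3^e$ with distinct exponents. Both expansions have the following elementary properties.
\begin{itemize}
\item[(D1)] A sum of $p$ signed powers of the base has at most $p$ terms in its expansion.
\item[(D2)] The largest term in the expansion of $u\neq0$ has modulus between $|u|/2$ and $2|u|$.
\item[(D3)] A power of the base which divides $u$ divides all its terms. The terms below a given bound depend only on the residue of $u$ modulo a fixed power of the base.
\end{itemize}

A \emph{configuration} is a finite set $\gamma$ of non-zero letters, called its \emph{terms}, whose moduli are distinct and include no two consecutive powers of $2$. Summing the binary and the ternary terms separately, we identify configurations with pairs $(u,v)\in\Z\times3\Z$. The \emph{value} of $\gamma$ is $\pi(\gamma)=u+v$. The largest modulus of a term is denoted by $\tp(\gamma)$. For $A\ge1$ we put $L(A)=\log\log(20A)$, so that $L(A)\ge1$. The constants $C_1,\dots,C_5\ge1$ below are absolute.

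We use the following case of Baker's theorem; see \cite{BW}. There is an absolute constant $C$ such that
\begin{equation}\label{e.baker}
|2^\alpha3^\beta u/v-1|\ge\exp(-C\log H\log B)
\end{equation}
whenever $H,B\ge3$, the integers $\alpha,\beta,u,v$ satisfy $|\alpha|,|\beta|\le B$ and $0<|u|,|v|\le H$, and the left hand side is not zero.

\begin{definition}
Let $\rho$ be a positive integer and let $\gamma=\{t_1,\dots,t_p\}$ be a non-empty configuration, with $|t_1|>\dots>|t_p|$. Put
\[
\low(\gamma)=\frac{\min(|\pi(\gamma)|,|t_p|)}{3\rho}.
\]
We call $\gamma$ a \emph{$\rho$-cluster} if $p\le\rho$ and $|t_{i+1}|\ge\low(\{t_1,\dots,t_i\})$ for all $1\le i<p$.
\end{definition}

The next lemma is a version, for signed digits, of an argument of Stewart \cite{Stewart}.

\begin{lemma}\label{l.cluster}
Let $\gamma$ be a non-empty configuration with $p$ terms, and let $A=\tp(\gamma)$.
\begin{itemize}
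\item[(i)] If $\gamma$ is a $\rho$-cluster, then $\log\big(A/\max(\low(\gamma),1)\big)\le(C_2\rho L(A))^\rho$.
\item[(ii)] If $\pi(\gamma)=0$, then $L(2A)\le C_3p^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A'$ be the smallest modulus of a term and put $\Delta=1+\log(A/A')$. We first show that
\begin{equation}\label{e.cancel}
\max(|\pi(\gamma)|,1)\ge A\exp(-C_1\Delta L(A)).
\end{equation}
If all terms are binary, or all are ternary, then $|\pi(\gamma)|\ge A'$ and we are done. Otherwise $\pi(\gamma)=2^\alpha u+3^\beta v$, where $2^\alpha,3^\beta\in[A',A]$ and $0<|u|,|v|\le2A/A'$. If this number is zero, then $2^\alpha$ divides $v$. So $A'\le2A/A'$ and $A\le e^{2\Delta}$, which gives \eqref{e.cancel}. If it is not zero, we divide it by $3^\beta v$ and apply \eqref{e.baker} with $H=3A/A'$ and $B=\max(3,\log_2A)$.

Now let $\gamma$ be a $\rho$-cluster. Put $\gamma_i=\{t_1,\dots,t_i\}$, $\Delta_i=1+\log(A/|t_i|)$ and $y_i=\max(\low(\gamma_i),1)$. Applying \eqref{e.cancel} to $\gamma_i$ gives
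\[
1+\log(A/y_i)\le1+\log(3\rho)+C_1\Delta_iL(A)\le C_2\rho L(A)\Delta_i .
\]
For $i<p$ we have $|t_{i+1}|\ge y_i$, so $\Delta_{i+1}\le C_2\rho L(A)\Delta_i$. Since $\Delta_1=1$, (i) follows.

If $\pi(\gamma)=0$, then $|\pi(\gamma_i)|\le p|t_{i+1}|$ for $i<p$. So $\gamma$ is a $p$-cluster with $\low(\gamma)=0$, and (i) gives $\log A\le(C_2pL(A))^p$. Taking logarithms, $L(A)\le2+p\log(C_2p)+p\sqrt{L(A)}$. This implies (ii).
\end{proof}

\subsection{Riesz products} The next lemma produces positive definite functions from families of disjoint intervals. Its proof uses a one-sided variant of Mat\'ern's hard-core thinning.

\begin{lemma}\label{l.riesz}
Let $\mathcal C$ be a finite set and $D\geq2$ an integer. Suppose that each $c\in\mathcal C$ is given a compact interval $J(c)$, a positive integer $\pi(c)$ and a real weight $w(c)$ with $|w(c)|\le1/(6D)$. Assume that
\begin{itemize}
\item[(i)] $\pi(c)\ge3\pi(c')$ whenever $J(c')$ lies strictly to the left of $J(c)$;
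\item[(ii)] for each $c$, at most $D$ elements $c'$ have $\max J(c')\in J(c)$.
\end{itemize}
Then there is a probability measure $\mu$ on $\T$ with
\[
\widehat\mu(n)=\sum_{\mathcal F}\ \sum_{\varepsilon\in\{\pm1\}^{\mathcal F}}\one\Big[\sum_{c\in\mathcal F}\varepsilon_c\pi(c)=n\Big]\prod_{c\in\mathcal F}w(c),
\]
where $\mathcal F$ runs over the subsets of $\mathcal C$ whose intervals are pairwise disjoint.
\end{lemma}

\begin{proof}
Select each element of $\mathcal C$ independently with probability $1/D$. Keep $c$ if it is selected and no other selected $c'$ has $\max J(c')\in J(c)$. This happens with probability $q(c)\ge D^{-1}(1-1/D)^{D-1}\ge1/(eD)$.

If two intervals meet, one contains the right endpoint of the other. So the kept elements have pairwise disjoint intervals. Conversely, suppose that the intervals of $\mathcal F$ are pairwise disjoint. Then the events that $c$ is kept, $c\in\mathcal F$, depend on disjoint sets of selections. They all occur with probability $\prod_{c\in\mathcal F}q(c)$.

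Since $|w(c)|/q(c)\le1/2$, assumption (i) shows that the Riesz product
\[
\prod_{c\text{ kept}}\Big(1+\frac{w(c)}{q(c)}\big(z^{\pi(c)}+z^{-\pi(c)}\big)\Big)
\]
is a probability density on $\T$. Its expectation is the density of the required measure.
\end{proof}

We now count configurations with few terms. The important feature of the bound is that it involves only the iterated logarithm of the size of the terms. Extracting a homogeneous part of a Riesz product by means of a moment problem is a classical device; see \cite{Mela}.

\begin{lemma}\label{l.tame}
For every $\rho\geq1$ there is a constant $C(\rho)$ with the following property. Let $Y\ge1$, and colour the non-zero letters of modulus at most $Y$ with the colours $0,\dots,\rho$, so that $a$ and $-a$ have the same colour. Let $p_0,\dots,p_\rho$ be non-negative integers with sum $p\le\rho$. Let $\Gamma$ be the set of configurations in these letters which have exactly $p_i$ terms of colour $i$, for each $i$. Assume that no non-empty subset of a member of $\Gamma$ has value zero. Then for every non-empty finite set $X\subset\Z$ there is a complex measure $\mu$ on $\T$ with
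\[
\widehat\mu(n)=\#\{\gamma\in\Gamma:\pi(\gamma)=n\}\quad(n\in X),\qquad\|\mu\|\le\big(2L(Y)+\log|X|\big)^{C(\rho)}.
\]
\end{lemma}

\begin{proof}
In this proof a cluster means a $\rho$-cluster $c$ with $\pi(c)\ne0$ and $\tp(c)\le Y$. Put $J(c)=[\low(c),\tp(c)]$. Suppose that $J(c')$ lies strictly to the left of $J(c)$. Then
\[
|\pi(c')|\le\rho\tp(c')<|\pi(c)|/3,
\]
and the modulus of each term of $c'$ is less than a third of that of each term of $c$. In particular, a union of clusters with pairwise disjoint intervals is a configuration.

Every $\gamma\in\Gamma$ is such a union in exactly one way. Indeed, list its terms as $t_1,\dots,t_p$ by decreasing modulus. The highest cluster has to be $\{t_1,\dots,t_i\}$, where $i$ is the first index such that $i=p$ or $|t_{i+1}|<\low(\{t_1,\dots,t_i\})$. This set is a cluster, since its value is not zero. We then continue with the remaining terms.

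By Lemma~\ref{l.cluster}, (i), and since $\low(c)\geq1/(3\rho)$, every cluster satisfies
\[
\log\frac{\tp(c)}{\low(c)}\le R:=(C_2\rho L(Y))^\rho+\log(3\rho).
\]
If $\tp(c')\in J(c)$, all terms of $c'$ thus have moduli in $[e^{-2R}\tp(c),\tp(c)]$. There are at most $16R$ such letters, and hence at most $D=\lceil17R\rceil^\rho$ such clusters $c'$.

For $y\in[-1,1]^{\rho+1}$ and a configuration $\gamma$, let $y^\gamma$ be the monomial in which the exponent of $y_i$ is the number of terms of colour $i$. For $s\in[-1,1]$ we apply Lemma~\ref{l.riesz} to the clusters of positive value, with the weights $w(c)=(s/(6D))^{|c|}y^c$. The remaining clusters are their negatives, and are accounted for by the signs $\varepsilon$. We obtain probability measures $\mu_{s,y}$ with
\[
\widehat{\mu_{s,y}}(n)=\sum_{j\geq0}s^jG_{j,y}(n),\qquad G_{j,y}(n)=(6D)^{-j}\sum y^\gamma .
\]
The last sum runs over the families of clusters with pairwise disjoint intervals whose union $\gamma$ has $j$ terms and value $n$. Comparison with the case $s=1$, $y=(1,\dots,1)$ shows that $\sum_j|G_{j,y}(n)|\le1$.

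Let $m=\rho+\lceil\log_2|X|\rceil$. By \eqref{e.markov} and the Hahn--Banach theorem there is a measure $\sigma$ on $[-\frac12,\frac12]$ with $\|\sigma\|\le(2m)^\rho$ and $\int s^j\,d\sigma=\one[j=p]$ for $0\le j\le m$. Then, for all $n$,
\[
\Big|\int\widehat{\mu_{s,y}}(n)\,d\sigma(s)-G_{p,y}(n)\Big|\le2^{-m}\|\sigma\|\le\frac{\|\sigma\|}{|X|}.
\]
The errors on $X$ can be corrected by a trigonometric polynomial of $L^1$ norm at most $\|\sigma\|$. So $G_{p,y}$ agrees on $X$ with the Fourier transform of a measure of norm at most $2(2m)^\rho$.

By the uniqueness of the decomposition into clusters, $\#\{\gamma\in\Gamma:\pi(\gamma)=n\}$ is the coefficient of $y_0^{p_0}\cdots y_\rho^{p_\rho}$ in $(6D)^pG_{p,y}(n)$. This is a polynomial in $y$ of degree at most $\rho$. By Lagrange interpolation, its coefficients are linear combinations of its values on a finite grid in $[-1,1]^{\rho+1}$, where the grid and the combinations depend only on $\rho$. We get a measure whose norm is at most $(mD)^\rho$ times a constant depending on $\rho$. This proves the lemma.
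\end{proof}

\subsection{Construction of the operator} We can now define a function which satisfies the hypotheses of Proposition~\ref{p.criterion}.

\begin{proof}[Proof of Theorem~\ref{t.23}]
Put $C_4=16C_3$ and $E(d)=\exp\exp(C_4d^2)$. Choose $C_5\ge C_4$ such that $L(E(d)^{d+2})\le C_5d^2$ for all $d\geq1$. For $j\ge1$ choose $D_j\ge j^2$ such that
\begin{equation}\label{e.Dj}
(j+1)^j\,(5C_5d^3)^{C(j^2)}\le2^d\qquad\text{for all }d\ge D_j,
\end{equation}
where $C(\cdot)$ is the constant of Lemma~\ref{l.tame}. Then choose $1\le A_0<A_1<\cdots$ growing so fast that the following two conditions hold for all $j\geq1$. First,
\begin{equation}\label{e.Aj}
L(A_{j-1})>C_5D_j^2 .
\end{equation}
Second, $(A_{j-1},A_j]$ contains a set $S_j$ of $2j$ powers of $3$, all larger than $100E(3j)$, such that consecutive elements of $S_j$ have ratio larger than $(10j)^2$.

Put $A_{-1}=0$, and say that a number \emph{lies in block $j$} if its modulus is in $(A_{j-1},A_j]$. Let $W$ be the set of configurations which have at most $j$ terms in block $j$, for every $j\ge0$. Define
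\[
\Phi(n)=\#\{\gamma\in W:\pi(\gamma)=n\}.
\]
The empty configuration shows that $\Phi(0)\ge1$. No other member of $W$ has value zero. Indeed, if its largest term were in block $j$, it would have at most $j^2$ terms, and Lemma~\ref{l.cluster}, (ii), would contradict \eqref{e.Aj}. Note also that subsets of members of $W$ belong to $W$.

\smallskip\noindent\emph{Step 1: a formula for $\Phi_d$.}
For $\wa\in K^d$ let $u(\wa)$ and $v(\wa)$ be the sums of its binary and of its ternary letters. A configuration $\gamma\in W$ with $\pi(\gamma)=\pi(\wa)$ has the form $(u(\wa)+m,v(\wa)-m)$ with $m\in3\Z$. We claim that $|m|\le E(d)$.

Suppose that $m\ne0$ lies in block $j$. The number $m$ is the sum of the binary terms of $\gamma$ and the negatives of the binary letters of $\wa$. Suppose that $p$ of these summands have modulus at most $|m|$. The others add up to $c2^e$, where $2^e$ is the least power of $2$ exceeding $|m|$ and $c\in\Z$. Since $|c|2^e\le(p+1)|m|$, we have $|c|\le p$. By (D1) the binary expansion of $m$ has at most $2p$ terms. The same argument applies in base $3$.

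Hence the configuration $(m,-m)$ has at most $2(d+j^2)$ terms. By (D2) and Lemma~\ref{l.cluster}, (ii),
\[
L(|m|)\le4C_3(d+j^2)^2 .
\]
If $j\ge1$ and $d<D_j$, this contradicts \eqref{e.Aj}. So $j^2\le d$, and $L(|m|)\le C_4d^2$, which proves the claim. We have shown that
\begin{equation}\label{e.formula23}
\Phi_d(\wa)=\sum_{m\in3\Z,\ |m|\le E(d)}\one\big[(u(\wa)+m,\,v(\wa)-m)\in W\big].
\end{equation}
In particular $\Phi$ is finite.

\smallskip\noindent\emph{Step 2: conditions \textup{(a)} and \textup{(b)}.}
By (D1), the configurations in \eqref{e.formula23} have at most $d'$ terms, where $d'$ depends only on $d$. Their membership in $W$ therefore depends only on their terms in the blocks $j<d'$. By (D3), it is not affected when a sufficiently large letter of $\wa$ is replaced by $0$. This gives (a).

For (b), let $j\ge2$ and $M=j-1$, and let $m_0\in\Sigma_{4M}$ be the sum of the elements of $S_j$. Suppose that $\gamma\in W$ has value $\pi(\wa)\pm m_0$, where $\wa\in K^M$. By Step~1, the ternary part of $\gamma$ is
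\[
v=\pm m_0+v(\wa)-m,\qquad|m|\le E(3j).
\]
The modulus of a letter of $\wa$ is within a factor $10j$ of at most one element of $S_j$. So for at least $j+1$ elements $3^e\in S_j$ there is no such letter. For each of them, $v$ is the sum of $\pm3^e$, a multiple of $3^{e+1}$, and an integer of modulus less than $3^e/2$. Thus $\pm3^e$ is a term of $\gamma$. This gives $j+1$ terms in block $j$, a contradiction.

\smallskip\noindent\emph{Step 3: splitting a word.}
Since $\|\Phi_d\|$ increases with $d$, it suffices to prove (c) for large $d$. We assume that $E=E(d)>A_0$. At least one of the ranges $(E^i,E^{i+1}]$, $1\le i\le d+1$, contains the modulus of no letter of $\wa\in K^d$. Let $\chi_i(\wa)$ be the indicator that the $i$-th range is the first with this property. Then $\sum_i\chi_i=1$, and $\|\chi_i\|\le2^d$ by (N1) and (N3).

Fix $i$ and put $Y=2(d+1)E^i$, so that $2Y<E^{i+1}$. Let $\wa'$ be obtained from $\wa$ by replacing the letters of modulus larger than $E^i$ by $0$. Let $\wa''$ be obtained by replacing the letters of modulus at most $E^{i+1}$ by $0$. By (D1) and (D3), the configuration $\gamma''=(u(\wa''),v(\wa''))$ has at most $d$ terms, all of modulus larger than $2Y$. For $1\le j\le d$ let $\ell_j(\wa)$ be the number of its terms in block $j$, and let $\ell_0(\wa)$ be the number of its remaining terms.

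Suppose that $\chi_i(\wa)=1$. If $|m|\le E$, all terms of $\gamma'=(u(\wa')+m,v(\wa')-m)$ have modulus at most $Y$, by (D2). So the configuration in \eqref{e.formula23} is $\gamma'\cup\gamma''$. Conversely, if $\gamma'$ is any configuration of value $\pi(\wa')$ with terms of modulus at most $Y$, then $\gamma'\cup\gamma''$ is a configuration of value $\pi(\wa)$.

Let $J\ge1$ be the block of $Y$. Since $L(A_{J-1})\le L(E^{d+2})\le C_5d^2$, \eqref{e.Aj} gives $d>D_J$. Let $\Psi_p(n)$ be the number of $\gamma'\in W$ of value $n$, with terms of modulus at most $Y$, which have exactly $p$ terms in block $J$. The preceding paragraph shows that
\begin{equation}\label{e.split}
\chi_i(\wa)\Phi_d(\wa)=\chi_i(\wa)\sum_{p=0}^J\Psi_p(\pi(\wa'))\,\one[\ell_J(\wa)\le J-p]\prod_{J<j\le d}\one[\ell_j(\wa)\le j].
\end{equation}

\smallskip\noindent\emph{Step 4: condition \textup{(c)}.}
We first treat the small letters. Let $X=\{\pi(\wa'):\wa\in K^d\}$. There are at most $6e^{L(Y)}$ letters of modulus at most $Y$, and $L(Y)\le C_5d^2$. Hence $2L(Y)+\log|X|\le5C_5d^3$. We apply Lemma~\ref{l.tame} with $\rho=J^2$, colouring each letter by its block. The definition of $W$ allows at most $(J+1)^J$ choices for the numbers of terms of each colour. By (N2) and \eqref{e.Dj},
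\[
\sum_{p=0}^J\|\wa\mapsto\Psi_p(\pi(\wa'))\|\le(J+1)^J(5C_5d^3)^{C(J^2)}\le2^d .
\]

Next we treat the large letters. Let $s_0,\dots,s_d\in[-\frac1{12},\frac1{12}]$. Give a power of $2$ or $3$ the weight $s_j$ if it lies in block $j$ with $1\le j\le d$, and the weight $s_0$ otherwise. We apply Lemma~\ref{l.riesz} with $D=2$ twice: to the powers $2^e$ below some bound, with the intervals $[2^{e-1},2^e]$, and to the powers $3^e$ below this bound, with the intervals $\{3^e\}$. Call the resulting probability measures $\mu_2$ and $\mu_3$. Given a finite set of letters, we take the bound large enough. The uniqueness of the two expansions then gives
\[
s_0^{\ell_0(\wa)}\cdots s_d^{\ell_d(\wa)}=\widehat{\mu_2}(u(\wa''))\,\widehat{\mu_3}(v(\wa''))
\]
for all words of length $d$ in these letters. By (N2), Lemma~\ref{l.count} applies. So each product of indicators inside the sum in \eqref{e.split} has norm at most $C_0^d$.

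Summing \eqref{e.split} over $i$, we obtain $\|\Phi_d\|\le(d+1)(4C_0)^d$. This is (c), and the theorem follows from Proposition~\ref{p.criterion}.
\end{proof}

We end with two questions. The first concerns the whole semigroup generated by $2$ and $3$. For unitary operators this is \cite[Question 6.1]{BGM}; the analogous question for six or more primes was recently answered in the negative in \cite{Noncon}. The proof above does not extend to the semigroup, because Lemma~\ref{l.tame} uses the lacunarity of the powers.

\begin{question}
Is there an operator $T\ne I$ on a Hilbert space such that $T^{2^a3^b}\to I$ strongly as $a+b\to\infty$?
\end{question}

The proof of Proposition~\ref{p.obstruction} uses the geometry of the space only in the interpolation argument of Step~2. This suggests the following problem.

\begin{question}
Does part (ii) of Theorem~\ref{t.random} hold on every uniformly convex Banach space?
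\end{question}

\end{document}
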